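\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Int}{int}

\title{The Maximal Cantor-Bendixson Rank of a Meromorphic Quadratic Differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the largest possible Cantor-Bendixson rank of the set of saddle connection directions of a quadratic differential of genus $g$ with $s$ simple poles and $p \geq 1$ poles of higher order. For $g \geq 1$ it equals $2g+s+1+\lfloor \log_2 p \rfloor$, and it is attained in every stratum of differentials with simple zeros. Among the differentials that are generic in the sense of Bridgeland and Smith, the maximum is $g+s+2$. Similar formulas hold in genus zero. Finally, we compute the maximal rank of a slit translation surface in each stratum of Abelian differentials, and we answer a question of Aulicino by showing that his bound is attained only in the hyperelliptic components.
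\end{abstract}

\tableofcontents

\section{Introduction}

Following \cite{GMN}, Bridgeland and Smith \cite{BS} described certain spaces of stability conditions in terms of meromorphic quadratic differentials with simple zeros, which they call GMN-differentials. In their description the directions of saddle connections play the role of phases of stable objects. When there is a pole of order at least two, these directions form a closed countable set $\Theta$. The Cantor-Bendixson rank of $\Theta$, which we call the \emph{rank} of the differential, measures how many times the directions can accumulate. This paper determines how large the rank can be.

The question goes back to Aulicino, who studied it through translation surfaces with slits.

\begin{theorem}[{\cite[Thms. 1.4, 1.5, 7.5]{Aul}}]
\label{AulThm}
If a meromorphic quadratic differential has a pole of order at least two, then $\Theta$ is closed and has finite rank. A slit translation surface associated to the stratum $\cH(\kappa)$ has rank at most $\dim_{\bC} \cH(\kappa)$.
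\end{theorem}

Aulicino attained this bound with a family of staircase surfaces, and asked whether it is attained in every connected component of a stratum. Aulicino, Masur, Pan, and Su \cite[Appendix]{AMPS} proved that it is attained by every surface in a hyperelliptic component, slit along an invariant saddle connection. For Abelian differentials, Tahar replaced the dimension by a bound that is sharp in each genus. His theorem shows in particular that the answer to Aulicino's question is negative in strata with many zeros.

\begin{theorem}[{\cite[Thm. 2.2]{TahCB}}]
\label{TahThm}
A meromorphic $1$-form of genus $g$ with at least one zero and one pole has rank at most $2g+2$. The rank is at most $2g+1$ if there is only one zero or only one pole, and at most $2g$ if there is only one of each.
\end{theorem}

Both theorems reach quadratic differentials only through the canonical double cover, and much is lost on the way. For a GMN-differential of genus $g$ whose poles are $p$ double poles, the cover has genus $4g-3+p$, so Theorem \ref{TahThm} gives the bound $8g-4+2p$. We will see that the true maximum is $2g+1+\lfloor \log_2 p \rfloor$. In general, set
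$$\rho(g,s,p) = \begin{cases}
2g+s+1+\lfloor \log_2 p \rfloor & \text{if } g \geq 1 \text{ or } s = 0,\\
1+\lfloor \log_2 (4p/3) \rfloor & \text{if } g = 0 \text{ and } s = 1,\\
s+\lfloor \log_2 p \rfloor & \text{if } g = 0 \text{ and } s \geq 2.
\end{cases}$$
Our main result consists of the next two theorems.

\begin{theorem}
\label{MainBound}
A meromorphic quadratic differential of genus $g$ with $s$ simple poles and $p \geq 1$ poles of order at least two has rank at most $\rho(g,s,p)$, whatever its zeros and marked points.
\end{theorem}

Given $g$, $s$, and $m_1, \ldots, m_p \geq 2$ with $p \geq 1$, let $\cQ$ be the stratum of genus $g$ differentials with only simple zeros, with $s$ simple poles, and with further poles of orders $m_1, \ldots, m_p$. We assume that $g \geq 1$ or $s+p \geq 4$. This excludes exactly the cases in which $\rho \leq 2$.

\begin{theorem}
\label{MainSharp}
For every $r$ with $2 \leq r \leq \rho(g,s,p)$, the stratum $\cQ$ contains a differential of rank $r$.
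\end{theorem}

The logarithmic term comes from coincidences between the directions of independent saddle connections. It disappears for the generic differentials of \cite{BS}, which have no such coincidences and form a set of full measure.

\begin{theorem}
\label{MainGeneric}
The maximal rank of a generic differential in $\cQ$ is $g+s+2$ if $g \geq 1$, and $\max(2,s)$ if $g = 0$.
\end{theorem}

Our last theorem concerns slit translation surfaces. Let $\kappa = (k_1, \ldots, k_n)$ be a partition of $2g-2$, in which entries equal to zero stand for marked points. We call $\kappa$ \emph{balanced} if its entries can be divided into two non-empty groups that both have sum $g-1$.

\begin{theorem}
\label{MainSlit}
Let $g \geq 1$.
\begin{enumerate}
\item The maximal rank of a slit translation surface associated to $\cH(\kappa)$ is $2g+1$ if $\kappa$ is balanced, and $2g$ otherwise.
\item A connected component of $\cH(\kappa)$ contains a slit translation surface of rank $\dim_{\bC} \cH(\kappa)$ if and only if it is $\cH^{hyp}(2g-2)$ or $\cH^{hyp}(g-1,g-1)$. Here $\cH(0)$ and $\cH(0,0)$ count as hyperelliptic.
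\end{enumerate}
\end{theorem}

The idea of bounding the rank by the length of a chain of invariant subsurfaces is due to \cite{Aul}. The idea of applying the Gauss-Bonnet formula between two such subsurfaces is due to \cite{TahCB}. What we add is that, if the subsurfaces are taken maximal, the topology must change along \emph{every} boundary circle at each step of the chain. Hence a step that gains neither genus nor a simple pole at least doubles the number of boundary circles. Our examples, like those of \cite[\S 6]{Aul}, contain infinitely many sheared copies of a smaller example.

We construct the examples in Sections \ref{SurgSect} and \ref{ExSect}, and prove Theorem \ref{MainBound} in Section \ref{BdSect}. Theorems \ref{MainSharp} and \ref{MainGeneric} are proven in Section \ref{RevSect}, and Theorem \ref{MainSlit} in Section \ref{SlitSect}.

\section{Definitions and Preliminaries}

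\noindent \textbf{Quadratic Differentials:} Let $q$ be a meromorphic quadratic differential on a compact connected Riemann surface $X$. We assume that the set $P$ of \emph{higher order poles}, those of order at least two, is not empty. Let $\Sigma \subset X \setminus P$ consist of the zeros, the simple poles, and finitely many marked points. In the flat metric of $q$, a simple pole has cone angle $\pi$, and every other point of $X \setminus P$ has angle at least $2\pi$. A \emph{saddle connection} is a straight segment that meets $\Sigma$ exactly in its endpoints. We assume $\Sigma \neq \emptyset$, since otherwise the rank is zero. A leaf is \emph{regular} if it does not run into $\Sigma$.

For a compact flat surface $Z$ with piecewise straight boundary and angle $\alpha_x$ at the point $x$, the Gauss-Bonnet formula reads
\begin{equation}
\label{GB}
\sum_{x \in \Int Z} (2\pi - \alpha_x) + \sum_{x \in \partial Z} (\pi - \alpha_x) = 2\pi \chi(Z).
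\end{equation}

\noindent \textbf{Cantor-Bendixson Rank:} Let $\Theta = \Theta(X,q) \subset \bR/\pi\bZ$ be the set of directions of saddle connections. We write $S^*$ for a set $S$ with its isolated points removed, and $S^{*k}$ for the result of doing this $k$ times. Since $\Theta$ is closed and countable, its Cantor-Bendixson rank is the least $r$ with $\Theta^{*r} = \emptyset$. Adding finitely many points to a closed set $S$ does not change $S^*$.

\medskip

\noindent \textbf{Domains:} We use the standard description of the foliation in a direction $\theta$; see \cite[\S 11]{Str} and \cite[\S 3]{BS}. Remove from $X \setminus P$ the set $\Sigma$, the saddle connections of direction $\theta$, and the leaves of direction $\theta$ that run from $\Sigma$ to $P$. What remains is a finite union of open \emph{domains} of two kinds.
\begin{itemize}
\item A \emph{finite domain} is a cylinder of finite height or a minimal component. It has finite area, and its boundary consists of saddle connections and points of $\Sigma$.
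\item An \emph{infinite domain} is a half-plane, a half-infinite cylinder, or an infinite strip. Its ends converge to points of $P$.
\end{itemize}
Every point of $P$ has arbitrarily small punctured neighborhoods that a straight segment cannot enter and then leave \cite[Lem. 3.1]{TahCount}. Small ones miss every saddle connection. As they are connected and have infinite area, they also miss every finite domain. Thus there is a compact set $K \subset X \setminus P$ containing all saddle connections and finite domains in all directions.

\begin{definition}
Let $R_\theta$ be the union of the closures of the finite domains in direction $\theta$. A \emph{block} of direction $\theta$ is a connected component of the interior of $R_\theta$. A \emph{chain} of length $k$ is a sequence of blocks $Y_1 \subset \cdots \subset Y_k$ in which consecutive blocks have different directions.
\end{definition}

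A block $Y$ of direction $\theta$ contains every regular leaf of direction $\theta$ that it meets. Its completion $\hat Y$ in the path metric is a compact surface with interior $Y$ and non-empty boundary. The boundary consists of saddle connections of direction $\theta$, which we call the \emph{edges} of $Y$, and all of its angles are positive multiples of $\pi$. By the definition of $R_\theta$, \emph{an infinite domain lies on the other side of every edge}. We let $N(Y) \subset Y$ be the compact surface obtained from $\hat Y$ by removing a thin collar of the boundary that contains no simple pole.

The \emph{type} of a block, or of a compact flat surface, is the triple $(h,t,b)$ formed by its genus, its number of simple poles, and its number of boundary circles. By \eqref{GB}, a block that is a disc has $t \geq 2$.

\medskip

\noindent \textbf{Generic Differentials:} For $(X,q) \in \cQ$, let $\hat H$ be the anti-invariant part of the first integral homology of the canonical double cover of $X \setminus P$. The periods of $\sqrt q$ on $\hat H$ are local coordinates on $\cQ$ \cite[Thm. 4.12]{BS}. The preimage of a saddle connection $e$ is a loop. Its class $\hat e \in \hat H$ is defined up to sign, and its period is twice the holonomy vector of $e$. We call $q$ \emph{generic} if any two linearly independent classes in $\hat H$ have $\bR$-linearly independent periods. Locally, the non-generic differentials form a countable union of real quadric hypersurfaces.

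\section{Surgeries on Flat Surfaces with Boundary}
\label{SurgSect}

\subsection{Twists}

\begin{definition}
A \emph{tiled subsurface} of direction $\theta$ is a compact connected flat surface $W$ whose interior is isometrically embedded in $X \setminus P$, and which is glued side to side from copies of one parallelogram by translations and half-turns. We require that its boundary has direction $\theta$, and that the points of $\Sigma$ in $W$ are vertices of the tiling.
\end{definition}

The rows of tiles parallel to $\theta$ close up into cylinders. Shear each row by a common multiple of their circumferences. This fixes the boundary of every row pointwise. It therefore defines a homeomorphism of $X$ that is the identity on $\Sigma$ and outside $\Int W$, and is affine on $\Int W$ with a non-trivial unipotent derivative $\pm A$ fixing $\theta$. We call it a \emph{twist} of $W$. If $\theta' \neq \theta$, then the directions $A^n\theta'$ are different from $\theta$ and converge to $\theta$.

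\begin{lemma}
\label{TowerLem}
Let $W_1, \ldots, W_k$ be tiled subsurfaces of directions $\theta_1, \ldots, \theta_k$, with $\Int W_j \subset \Int W_{j+1}$ and $\theta_j \neq \theta_{j+1}$. If $W_1$ contains a saddle connection that is not parallel to $\theta_1$, then the rank of $(X,q)$ is at least $k+1$.
\end{lemma}

\begin{proof}
Let $D_j \subset \Theta$ be the closure of the set of directions of saddle connections whose interiors lie in $\Int W_j$. The derivative $A_j$ of a twist of $W_j$ preserves $D_j$, and hence its derived sets. Twisting the given saddle connection shows that $\theta_1 \in D_1^*$. If $\theta_{j-1} \in D_{j-1}^{*(j-1)}$, then all of the directions $A_j^n\theta_{j-1}$ lie in $D_j^{*(j-1)}$, so $\theta_j \in D_j^{*j}$. By induction, $\Theta^{*k} \neq \emptyset$.
\end{proof}

\subsection{Changing the Direction of the Boundary}

Let $W$ be a connected surface tiled by squares of side $1/2$, whose boundary circles are horizontal regular closed geodesics of length one. We define three surgeries.
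\begin{itemize}
\item \emph{Split.} Glue the two halves of a boundary circle to the horizontal sides of a rectangle of width $1/2$ and height $1$. The vertical sides close up into two loops.
\item \emph{Merge.} Glue two boundary circles to the horizontal sides of a rectangle of width $1$ and height $1/2$. The vertical sides join to form one loop.
\item \emph{Fold.} Glue a boundary circle to the horizontal leg of a right triangle with legs of length one, and glue the two halves of the hypotenuse to each other by a half-turn. The vertical leg closes up into a loop.
\end{itemize}
In each case we finish by attaching a cylinder of circumference one and width one to each new loop. All gluings are chosen to respect orientations and the tiling.

Each vertex of the added polygon receives the angle $\pi$ from $W$, a total of $\pi$ from the polygon, and $\pi$ from a new cylinder. So it becomes a simple zero. The only other new singularity is the midpoint of the hypotenuse, which is a simple pole. The three surgeries change the type by $(0,0,1)$, $(1,0,-1)$, and $(0,1,0)$, respectively.

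A \emph{step} is a collection of these surgeries that uses each boundary circle of $W$ exactly once. It produces a surface of the same kind as $W$, but with vertical boundary. We can therefore iterate, exchanging the roles of the horizontal and the vertical each time.

\subsection{Caps}

We close the boundary circles with the usual construction of a differential from a metric ribbon graph, which may have infinite rays; see \cite{Str, Gup}. One glues a half-infinite cylinder to each closed boundary path of the graph and a half-plane to each infinite one. Vertices of valence three and one become simple zeros and simple poles. A face containing $m-2 \geq 0$ rays becomes a pole of order $m$.

Start with a circle of length one, called the \emph{base circle}. Its outer face will give one higher order pole. At distinct rational points of its outer side, attach any number of the following:
\begin{itemize}
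\item a ray, which raises the order of this pole by one;
\item an edge with a free end, which adds a simple pole;
\item an edge leading to a further circle that has $m-2$ rays attached on its inner side, which adds a pole of order $m \geq 2$;
\item an edge leading to the midpoint of an edge of the trivalent ribbon graph of genus one with one face, which adds a handle.
\end{itemize}
We keep all attaching points distinct. Fill in every face except the inner face of the base circle, and call the result a \emph{cap}. A cap can have any genus, any number of simple poles, and any non-empty list of higher order poles. We also use a \emph{double cap}, made in the same way from two base circles whose outer sides are joined by an edge. Once the base circles are glued to regular closed geodesics bounding a surface, all zeros of a cap are simple.

\section{Examples}
\label{ExSect}

Fix the stratum $\cQ$, and let $C$ be a horizontal cylinder of circumference one and height one. We define surfaces $W_1, W_2, \ldots$, each obtained from the previous one by a step.
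\begin{itemize}
\item If $g \geq 1$, let $W_1 = C$. Merge and split alternately until $W_{2g}$ is reached, which has type $(g,0,1)$. Then fold $s$ times.
\item If $g = 0$ and $s = 0$, let $W_1 = C$.
\item If $g = 0$ and $s = 1$, let $W_1 = C$. Fold one circle and split the other to get $W_2$, which has type $(0,1,3)$.
\item If $g = 0$ and $s \geq 2$, let $W_1$ be $C$ with the two halves of one end glued together, so that it has type $(0,2,1)$. Then fold $s-2$ times.
\end{itemize}
In all four cases, every further step splits all of the boundary circles. The type $(h_j,t_j,b_j)$ of $W_j$ satisfies
\begin{equation}
\label{TypeEq}
\rho(h_j,t_j,b_j) = j+1.
\end{equation}

Let $1 \leq j \leq \rho(g,s,p)-1$. Then $h_j \leq g$ and $t_j \leq s$. If $j < 2g$ is odd, then $b_j = 2$ and $h_j < g$, and we close $W_j$ with a double cap, which creates one handle. In every other case $b_j \leq p$, and we close $W_j$ with $b_j$ caps. We distribute the missing genus, the missing simple poles, and the $p$ higher order poles among the caps. This gives a differential $X_j \in \cQ$.

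When $j = 1$, we make sure that every base circle carries a vertex. This is automatic for a double cap. If $g = 0$, then $s+p \geq 4$ allows us to put at least two poles in each cap.

\begin{proposition}
\label{ExProp}
The rank of $X_j$ is at least $j+1$.
\end{proposition}

\begin{proof}
After the tiling is refined, $W_1, \ldots, W_j$ are tiled subsurfaces of $X_j$ that are alternately horizontal and vertical. Both ends of $C$ contain a singularity, so a saddle connection crosses $C$. Apply Lemma \ref{TowerLem}.
\end{proof}

\section{Bounds on the Cantor-Bendixson Rank}
\label{BdSect}

We begin with a version of \cite[Lem. 7.3]{Aul} and \cite[Lem. 4.2]{TahCB} for blocks.

\begin{lemma}
\label{ChainLem}
If $\theta \in \Theta^{*k}$ and $k \geq 1$, then there is a chain of length $k$ whose last block has direction $\theta$.
\end{lemma}

\begin{proof}
Let $D$ be an infinite domain in direction $\theta$. We claim that if $\theta' \neq \theta$ is close enough to $\theta$, then no maximal segment of direction $\theta'$ in $D$ is contained in $K$. In a half-plane or a half-infinite cylinder, such a segment converges to a pole. In a strip, $K$ occupies a bounded part, while the length of the segment tends to infinity as $\theta' \to \theta$. This proves the claim.

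Suppose that $\theta'$ is this close to $\theta$ for each of the finitely many infinite domains $D$. A saddle connection or a regular leaf of direction $\theta'$ that meets $D$ contains a maximal segment in $D$, because $D \cap \Sigma = \emptyset$. Hence the saddle connections and the finite domains of direction $\theta'$ miss every $D$. The complement of the infinite domains in $X \setminus P$ consists of $R_\theta$, $\Sigma$, and finitely many leaves of direction $\theta$. It follows that every saddle connection of direction $\theta'$ lies in $R_\theta$, and that $R_{\theta'} \subset R_\theta$.

The first conclusion shows that $R_\theta \neq \emptyset$ if $\theta \in \Theta^*$, which is the case $k = 1$. The second shows that every block of direction $\theta'$ lies in a block of direction $\theta$. We take $\theta' \in \Theta^{*(k-1)}$ and conclude by induction.
\end{proof}

Let $Y' \subset Y$ be blocks of directions $\theta' \neq \theta$. A \emph{crossing arc} is a segment of direction $\theta'$ in $\hat Y$ that avoids $\Sigma$ and meets $\partial \hat Y$ exactly in its two endpoints. A \emph{gap} is a connected component of the compact surface $\hat Y \setminus \Int N(Y')$.

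\begin{lemma}
\label{GapLem}
With this notation, the following hold.
\begin{enumerate}
\item The interior of every edge of $Y'$ lies in $Y$.
\item Almost every point of $\partial \hat Y$ is an endpoint of a crossing arc. A crossing arc is disjoint from $Y'$, and it does not cut off from $\hat Y$ a disc without simple poles.
\item Every gap meets both $\partial N(Y')$ and $\partial \hat Y$. No gap is an annulus without simple poles.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, an interior point of an edge of $Y'$ is an interior point of an edge of $Y$. Near this point, $Y'$ and $Y$ are half-discs with non-parallel diameters, which contradicts $Y' \subset Y$.

(2) Consider the leaves of direction $\theta'$ that enter $\hat Y$ through its boundary. Countably many run into $\Sigma$. Those that never return to the boundary start from a set of measure zero, because $Y$ has finite area. The others give crossing arcs. A segment of direction $\theta'$ that meets $Y'$ and avoids $\Sigma$ stays in $Y'$, so it cannot reach $\partial \hat Y$.

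Suppose that a crossing arc cuts off a disc without simple poles. The only positive terms in \eqref{GB} for this disc come from the two endpoints of the arc. Each is less than $\pi$, while the sum must be $2\pi$. This is a contradiction.

(3) A gap $Z$ meets $\partial N(Y')$ because $\hat Y$ is connected. By (1), it then contains the interior of an edge of $Y'$, so it meets the infinite domain $D$ on the other side of that edge. The domain $D$ is connected and misses $N(Y')$. If $Z$ did not meet $\partial \hat Y$, it would contain $D$, which has infinite area.

Finally, by (2), $Z$ contains a crossing arc. If $Z$ is an annulus, then both endpoints of this arc lie on the same boundary circle, so the arc cuts off a disc in $Z$. By (2), the disc contains a simple pole.
\end{proof}

Let $\lambda(0) = 1$, $\lambda(1) = 4/3$, and $\lambda(t) = 2^{t-1}$ for $t \geq 2$. We define a weight by a formula that depends on the genus $g$ of $X$:
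$$w(h,t,b) = \begin{cases} 4^h\, 2^t\, b & \text{if } g \geq 1,\\ \lambda(t)\, b & \text{if } g = 0. \end{cases}$$
Then $\rho(g,s,p) = 1 + \lfloor \log_2 w(g,s,p) \rfloor$. The weight $w(Y)$ of a block is the weight of its type.

\begin{lemma}
\label{DoubleLem}
If $Y' \subset Y$ are blocks of different directions, then $w(Y) \geq 2w(Y')$.
\end{lemma}

\begin{proof}
Let $(h',t',b')$ and $(h,t,b)$ be the types of $Y'$ and $Y$. Suppose that the $i$th gap has genus $\eta_i$, contains $\tau_i$ simple poles, and has $a_i$ boundary circles in $\partial \hat Y$ and $c_i$ in $\partial N(Y')$. Then
$$b = \sum a_i, \quad b' = \sum c_i, \quad t - t' = \sum \tau_i, \quad h - h' = \sum (\eta_i + c_i - 1).$$
By Lemma \ref{GapLem}(3), we have $a_i, c_i \geq 1$ and $(a_i,c_i,\eta_i,\tau_i) \neq (1,1,0,0)$.

Let $g \geq 1$, and put $e_i = 2(\eta_i + c_i - 1) + \tau_i \geq 0$. We claim that $2^{e_i} a_i \geq 2c_i$. If $c_i \geq 2$, this follows from $4^{c_i-1} \geq 2c_i$. If $c_i = 1$, it holds because $a_i \geq 2$ or $e_i \geq 1$. Therefore
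$$4^{h-h'}\, 2^{t-t'}\, b = 2^{\sum e_i} \sum a_i \geq \sum 2^{e_i} a_i \geq 2b'.$$

Let $g = 0$. Then $c_i = 1$, $\eta_i = 0$, and $a_i + \tau_i \geq 2$ for all $i$, so
\begin{equation}
\label{PlanarEq}
b \geq \max\big(b',\, 2b' - (t-t')\big).
\end{equation}
If $t = t'$, then $b \geq 2b'$. If $t \geq t'+2$, or if $t > t' \geq 2$, then $\lambda(t) \geq 2\lambda(t')$. In the remaining case, $t = t'+1$ and $t' \leq 1$. Then $Y'$ is not a disc, so $b' \geq 2$ and $b \geq 2b'-1 \geq \frac32 b'$. Since $\lambda(t) \geq \frac43 \lambda(t')$, the weight at least doubles in this case too.
\end{proof}

\begin{lemma}
\label{RangeLem}
Every block $Y$ satisfies $2 \leq w(Y) \leq w(g,s,p)$.
\end{lemma}

\begin{proof}
The lower bound holds because a block that is a disc has at least two simple poles. Let $Y$ have type $(h,t,b)$, and let $X \setminus \Int N(Y)$ have $c$ components. Each component contains an edge of $Y$ and the infinite domain next to it, and hence a point of $P$. Thus $c \leq p$. Since $g - h \geq b - c$, we get $b \leq p + (g-h) \leq 4^{g-h}p$. Together with $t \leq s$, this gives the upper bound.
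\end{proof}

\begin{proof}[Proof of Theorem \ref{MainBound}]
If $\Theta^{*k} \neq \emptyset$ and $k \geq 1$, then there is a chain of length $k$ by Lemma \ref{ChainLem}. Lemmas \ref{DoubleLem} and \ref{RangeLem} give $2^k \leq w(g,s,p)$, that is, $k \leq \rho(g,s,p) - 1$.
\end{proof}

\section{The Examples $X_j$ Revisited}
\label{RevSect}

\subsection{Exact Rank}

\begin{proof}[Proof of Theorem \ref{MainSharp}]
We show that $X_j$ has rank exactly $j+1$. Form a differential $X_j'$ by gluing a half-infinite cylinder to each boundary circle of $W_j$, and mark the points of $\partial W_j$ that are zeros of $X_j$. By Theorem \ref{MainBound} and \eqref{TypeEq}, the rank of $X_j'$ is at most $j+1$.

A saddle connection of $X_j$ that is not parallel to $\partial W_j$ cannot enter a half-plane or a half-infinite cylinder of a cap. So it lies in $W_j$, and it is a saddle connection of $X_j'$. Hence $\Theta(X_j)$ is contained in $\Theta(X_j')$ together with one more direction, and $X_j$ has rank at most $j+1$. Proposition \ref{ExProp} gives the reverse inequality.
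\end{proof}

\begin{remark}
Theorem \ref{MainBound} is optimal for the excluded triples $(g,s,p)$ as well. If $\rho = 2$, then the construction of $X_1$ works as soon as all $m_i \geq 3$. If $\rho = 1$, then any differential with two distinct zeros has a saddle connection.
\end{remark}

\subsection{Generic Differentials}

\begin{lemma}
\label{GenBlockLem}
If $q \in \cQ$ is generic, then every block has one boundary circle or is of type $(0,0,2)$.
\end{lemma}

\begin{proof}
The argument is in the spirit of the study of homologous saddle connections in \cite{MZ}. Let $e_1$ and $e_2$ be edges on different boundary circles of a block $Y$. They are parallel, so the non-zero classes $\hat e_1$ and $\hat e_2$ are proportional.

Suppose that $Y$ has a third edge $e_3$. Take a path avoiding $\Sigma$ that comes from $P$ through an infinite domain, enters $Y$ across $e_1$, leaves it across $e_3$, and returns to $P$ through an infinite domain. A lift of this path to the double cover has intersection number $\pm 1$ with $\hat e_1$ and $0$ with $\hat e_2$, which is impossible.

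Suppose that some loop in $Y \setminus \Sigma$ has non-trivial linear holonomy. Let the path enter across $e_1$, follow this loop, and leave across $e_1$ again. The intersection numbers are now $\pm 2$ and $0$, which is also impossible.

So $Y$ has two edges, each a loop, and it has trivial holonomy. Therefore $Y$ contains no simple zero or pole, and the angle at the vertex of each loop is an odd multiple of $\pi$. This angle is less than $3\pi$, so it equals $\pi$. By \eqref{GB}, $Y$ is an annulus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainGeneric}]
\textit{Upper bound.} Consider a chain on a generic differential. A block of type $(0,0,2)$ has weight two, so it can only come first. All other blocks have type $(h,t,1)$ with $h+t \geq 1$. Between two consecutive ones there is a single gap, which has two boundary circles, so $h+t$ increases strictly by Lemma \ref{GapLem}(3). Thus the chain has length at most $g+s+1$.

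If $g = 0$, then by \eqref{PlanarEq} a chain that starts with type $(0,0,2)$ has length one. Any other chain consists of discs with $t \geq 2$, and has length at most $s-1$. Lemma \ref{ChainLem} gives the upper bound in both cases.

\medskip

\noindent \textit{Lower bound.} A \emph{flag} of length $j$ is a sequence $\gamma_1, \ldots, \gamma_j$ of disjoint regular closed geodesics such that consecutive ones are not parallel, $\gamma_1$ lies in a finite cylinder, and each $\gamma_i$ with $i \geq 2$ bounds a subsurface of finite area that contains $\gamma_1, \ldots, \gamma_{i-1}$. Flags persist under small deformations in $\cQ$, because cylinders do.

Let $k+1$ be the claimed maximum. We first find a flag of length $k$. If $g = 0$, take $X_k$, with the core curves of $C$ and of the cylinders attached in $W_2, \ldots, W_k$. If $g \geq 1$, modify the construction of $X_{2g+s}$ by applying the shear $(x,y) \mapsto (x+y,y)$ to the surface built so far just before each merge. Take the core curves of $C$ and of the cylinders attached last in $W_2, W_4, \ldots, W_{2g}$ and in $W_{2g+1}, \ldots, W_{2g+s}$. The shears ensure that consecutive curves are not parallel.

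Let $U$ be a ball in period coordinates on which this flag persists, and identify the underlying surfaces over $U$. Each sequence $F$ of $j \geq 2$ homotopy classes of curves is represented by a flag on an open set $U_F \subset U$. Let $U_{F,m} \subset U_F$ be the set of differentials that also have a flag of length $j-1$ whose last curve makes a non-zero angle less than $1/m$ with $\gamma_j$. This set is open.

It is also dense in $U_F$, since it contains every differential in $U_F$ with periods in $\bQ[i]$. Indeed, all saddle connections of such a differential have rational holonomy. After we slide $\gamma_j$ slightly in its cylinder to a rational position, it bounds a tiled subsurface. A high power of a twist of this subsurface takes $\gamma_1, \ldots, \gamma_{j-1}$ to the required flag.

By the Baire category theorem, some generic $q \in U$ avoids all of the countably many nowhere dense sets $U_F \setminus U_{F,m}$. For this $q$, the last direction of every flag of length $j$ lies in $\Theta^{*j}$. This holds for $j = 1$ because of the saddle connections that cross the finite cylinder, and it follows for all $j$ by induction. Hence $q$ has rank at least $k+1$.
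\end{proof}

\section{Slit Translation Surfaces}
\label{SlitSect}

Let $(X,\omega) \in \cH(\kappa)$, let $\Sigma$ be its set of $n$ zeros and marked points, and let $d = \dim_{\bC}\cH(\kappa) = 2g+n-1$. As in \cite{Aul}, a \emph{slit translation surface} associated to $\cH(\kappa)$ is such a surface with a non-empty finite collection of segments, called slits, whose endpoints are in $\Sigma$. Its set $\Theta$ consists of the directions of the slits and of the saddle connections that do not cross them.

If we replace all of the slits by one saddle connection $\sigma$ contained in a slit, then $\Theta$ loses at most finitely many directions, so the rank does not decrease. We therefore assume that $\sigma$ is the only slit.

Cut $X$ along $\sigma$, and glue in a plane that is cut along a segment with the same holonomy. This gives a meromorphic differential with the same set $\Theta$, and we apply Section \ref{BdSect} to its square. The set $X \setminus \sigma$ is connected because $\sigma$ has non-zero period. It is a block, and it contains every other block, since regular leaves that meet the plane converge to the pole. Hence every chain can be extended, if necessary, so that it ends with $X \setminus \sigma$.

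The integral of $\omega$ over the boundary of a block is zero. So, if we picture the direction of the block as horizontal, it has both top edges and bottom edges.

\subsection{Rank $2g+1$}

There are no simple poles, so every gap has negative Euler characteristic by Lemma \ref{GapLem}(3). Thus $\chi(Y) \leq \chi(Y') - 1$ for consecutive blocks $Y' \subset Y$ of a chain. We describe the case of equality.

\begin{lemma}
\label{ParLem}
Let $Y' \subset Y$ be blocks of directions $\theta' \neq \theta$ with $\chi(Y) = \chi(Y')-1$. Then there is an open parallelogram $\Pi \subset Y \setminus Y'$ whose two sides of direction $\theta$ make up $\partial \hat Y$, and whose other two sides contain, respectively, the top edges and the bottom edges of $Y'$.
\end{lemma}

\begin{proof}
There is one gap $Z$, and it is a pair of pants. By Lemma \ref{GapLem}(2), crossing arcs are essential in $Z$. We claim that they are all isotopic. The isotopy class of an essential simple arc in a pair of pants is determined by the circles containing its endpoints, so this is clear if $\partial \hat Y$ is connected. Otherwise, $\partial N(Y')$ is a single circle, which has period zero. A crossing arc from a circle of $\partial \hat Y$ to itself, together with part of that circle, would be isotopic to $\partial N(Y')$. But the period of such a curve has a non-zero component transverse to $\theta$. So every crossing arc joins the two circles of $\partial \hat Y$, and the claim follows.

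Hence any two crossing arcs, together with two arcs of $\partial \hat Y$, bound a disc. The angles of the disc at the two ends of a crossing arc add up to $\pi$, so the four corners contribute $2\pi$ to \eqref{GB}. No other term is positive, so all other terms vanish, and the disc is a parallelogram.

Now slide one crossing arc along $\partial \hat Y$ in both directions for as long as it sweeps out a parallelogram. It cannot return to an earlier position, because $Y$ is not a cylinder. The resulting parallelogram $\Pi$ contains the interior of every crossing arc. By Lemma \ref{GapLem}(2), it misses $Y'$ and its sides of direction $\theta$ cover $\partial \hat Y$.

Finally, a point just outside an edge of $Y'$ lies in $Y$ by Lemma \ref{GapLem}(1). It also lies in a strip or a half-plane of direction $\theta'$, so its leaf exits $Y$ in both directions. Hence it lies in $\Pi$. So the top edges of $Y'$ lie on one side of $\Pi$, and the bottom edges on the opposite side.
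\end{proof}

\begin{proposition}
\label{BalProp}
Every chain has length at most $2g$. If there is a chain of length $2g$, then $\kappa$ is balanced.
\end{proposition}

\begin{proof}
Let $Y_1 \subset \cdots \subset Y_k = X \setminus \sigma$ be a chain. Since $\chi(Y_1) \leq 0$, we have $\chi(Y_k) \leq 1-k$. On the other hand, $\chi(Y_k)$ is $1-2g$ if the endpoints of $\sigma$ are distinct, and $2-2g$ if they are not. So $k \leq 2g$.

Suppose that $k = 2g$. Then $n \geq 2$, the block $Y_1$ is a cylinder, and Lemma \ref{ParLem} gives disjoint parallelograms $\Pi_j \subset Y_j \setminus Y_{j-1}$ for $2 \leq j \leq 2g$. Put $\Pi_1 = Y_1$. We define simple closed curves $\gamma_1, \ldots, \gamma_{2g+1}$ that avoid $\Sigma$.
\begin{itemize}
\item Let $\gamma_1$ be a core curve of $Y_1$.
\item For $2 \leq j \leq 2g$, pick a point on a top edge of $Y_{j-1}$ and a point on a bottom edge. Let $\gamma_j$ consist of a segment joining them in $\Pi_{j-1}$ and a segment joining them in $\Pi_j$.
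\item Let $\gamma_{2g+1}$ be the segment in $\Pi_{2g}$ that joins the two copies of a point of $\sigma$.
\end{itemize}
The curves $\gamma_j$ and $\gamma_{j+1}$ cross exactly once, inside $\Pi_j$, and all other pairs are disjoint. Each curve has total turning zero, because it is either straight or has two corners that cancel.

The $g+1$ disjoint curves $\gamma_1, \gamma_3, \ldots, \gamma_{2g+1}$ must disconnect $X$. The boundary modulo two of a complementary component is a non-empty subfamily that is homologous to zero. Intersecting with $\gamma_{2j}$ shows that this subfamily contains $\gamma_{2j-1}$ if and only if it contains $\gamma_{2j+1}$, so it is the whole family. Hence there are two components, each with $g+1$ boundary circles. Their Euler characteristics are at most $1-g$ and add up to $2-2g$, so both equal $1-g$. By \eqref{GB}, the orders of the zeros of $\omega$ in each component add up to $g-1$. Since $n \geq 2$, $\kappa$ is balanced.
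\end{proof}

\begin{proof}[Proof of Theorem \ref{MainSlit}(1)]
The upper bounds follow from Lemma \ref{ChainLem} and Proposition \ref{BalProp}. For the lower bounds we modify the staircases of \cite[\S 6]{Aul}. All gluings below are translations.

Let $V_1$ be a unit square with its horizontal sides glued together. For odd $j$, the surface $V_j$ will have two vertical boundary circles of length one, each with a distinguished point. The angles at these points are $(2u+1)\pi$ and $(2v+1)\pi$, and all other boundary angles are $\pi$. On $V_1$, the distinguished points are the vertices of the square, and $u = v = 0$.

To get $V_{j+1}$, glue the vertical sides of a unit square to the two circles, with its vertices at the distinguished points. The boundary now consists of two horizontal sides. To get $V_{j+2}$, glue them to the horizontal sides of another unit square. This raises both $u$ and $v$ by one.

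Before forming $V_{j+1}$, we may \emph{reset} either counter to zero by moving its distinguished point halfway around the circle. If the counter had the value $u$, then the abandoned point has angle $(2u+2)\pi$ in $V_{j+1}$, so it is an interior zero of order $u$. Each counter is raised $g-1$ times between $V_1$ and $V_{2g-1}$. Hence, given two lists of positive integers that both have sum $g-1$, we can arrange that their last entries are the values of $u$ and $v$ on $V_{2g-1}$, and that their other entries are the orders of the interior zeros. If $g = 1$, the lists are empty and $u = v = 0$.

If $\kappa$ is balanced, use the positive entries of its two groups as the lists, and glue the two horizontal sides of $V_{2g}$ together to form $\sigma$. The endpoints of $\sigma$ have orders $u$ and $v$.

If $\kappa$ is not balanced, glue the two circles of $V_{2g-1}$ together, matching the distinguished points, to form a loop $\sigma$. Its vertex has order $u+v$. For $g = 1$ this gives $\cH(0)$. For $g \geq 2$, there is an index $i$ such that
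$$u = g-1-\sum_{l<i} k_l \quad \text{and} \quad v = g-1-\sum_{l>i} k_l$$
are both positive, and then $u+v = k_i$. We use the positive entries of $(k_1, \ldots, k_{i-1}, u)$ and $(k_{i+1}, \ldots, k_n, v)$ as the lists.

In both cases we place any remaining marked points at rational points off $\sigma$, and get a surface in $\cH(\kappa)$. The $V_j$ are tiled subsurfaces of alternating directions, and a horizontal side of the first square contains a saddle connection. By Lemma \ref{TowerLem}, the rank is at least $2g+1$ in the first case and at least $2g$ in the second.
\end{proof}

\subsection{Rank Equal to the Dimension}

Recall from \cite{KZ} that the hyperelliptic components consist of the surfaces that have an involution with derivative $-1$ whose quotient is a sphere, and for which $\Sigma$ is a single orbit. The proof below recovers the decomposition of these surfaces into parallelograms that is used in \cite{AMPS}.

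\begin{proof}[Proof of Theorem \ref{MainSlit}(2)]
Suppose that the rank is at least $d$. Then there is a chain $Y_1 \subset \cdots \subset Y_k = X \setminus \sigma$ with $k \geq d-1$. Put $Y_0 = \emptyset$. By Lemma \ref{GapLem}(1), the edges of these blocks do not cross. Complete them to a triangulation by saddle connections, which has $4g-4+2n = 2d-2$ triangles.

The block $Y_j$ has at least two edges. Each is a side of a triangle in $Y_j$, and this triangle is not in $Y_{j-1}$ by Lemma \ref{GapLem}(1). No triangle has two parallel sides, so $Y_j \setminus Y_{j-1}$ contains at least two triangles. It follows that $k = d-1$, that each $Y_j \setminus Y_{j-1}$ contains exactly two triangles, and that each $Y_j$ has exactly two edges.

For $j \geq 2$, each of the two triangles has one side on $\partial Y_j$ and one on $\partial Y_{j-1}$. Their third sides can only be glued to each other, so they form a parallelogram $\Pi_j$. In the same way, $Y_1$ is a parallelogram $\Pi_1$ with one pair of opposite sides glued together. Thus $X$ is a row of parallelograms, in which a pair of opposite sides of each is glued to a pair of opposite sides of the next, and the remaining pair at each end of the row is glued together.

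The half-turns of the $\Pi_j$ about their centers respect these gluings, so they define an involution with derivative $-1$. The quotient is a row of bigons with two common vertices, in which the two outermost sides are each folded in half. This is a sphere, and the folding identifies the two vertices. Hence $\Sigma$ is a single orbit, and $X$ lies in a hyperelliptic component.

Conversely, part (1) gives slit surfaces of rank $d$ in $\cH(2g-2)$ and $\cH(g-1,g-1)$, as does \cite[Cor. 8.1]{Aul}. By what we just proved, they lie in the hyperelliptic components.
\end{proof}

We have not determined the maximum in each stratum of quadratic differentials with multiple zeros, where it depends on which sums can be formed from the orders of the singularities \cite[Cor. 2.4]{TahCount}. Nor have we determined it in each component of a disconnected stratum $\cH(\kappa)$.

\medskip

\noindent \textbf{Open Problem.} When all entries of $\kappa$ are even, how does the maximal rank of a slit translation surface in a non-hyperelliptic component of $\cH(\kappa)$ depend on the parity of the spin structure?

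\end{document}
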